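\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\p{\partial}
\newcommand\C{\mathbb C}
\newcommand\W{\mathcal W}
\newcommand\bt{{\bf t}}
\newcommand\ka{\mathtt a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Tau-functions of KW and BGW type]{On the classification of tau-functions of Kontsevich--Witten and Br\'ezin--Gross--Witten type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the tau-functions of the $r$-KdV hierarchies that share three properties with the Kontsevich--Witten and Br\'ezin--Gross--Witten tau-functions: a topological expansion, homogeneity, and the dilaton equation. For each $r$ they form finitely many explicit families. For every member we find the Lax operator, a matrix model with an external field, and the $W$-constraints. We also show that the tau-functions with a general dilaton shift are translations of these. In particular, every local factor in the Givental decomposition of the Bouchard--Eynard topological recursion is a single-trace matrix model.
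\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Givental decomposition expresses the partition function of a spectral curve through local factors, one for each ramification point. For simple ramification two factors occur, the Kontsevich--Witten (KW) and the Br\'ezin--Gross--Witten (BGW) tau-functions \cite{CN}. Near a ramification point of order $r$ the model curves are
\begin{equation}\label{curve}
x=z^r,\qquad y=z^{s-r},
\end{equation}
and many candidates for the local factor are known.

For $s=r+1$ there is the generalized Kontsevich model \cite{KMMMZ}. For $s=r-1$ there are the higher BGW tau-functions and their one-parameter deformations. They were introduced in \cite{MMS} and studied by Alexandrov and Dhara \cite{AD}, who proposed them as local factors for irregular curves; their geometry is the subject of \cite{CGG}. For $s=1$ Yang and Zhou \cite{YZ} found a family with $r-1$ parameters. For $r\equiv\pm1 \bmod s$ the Bouchard--Eynard recursion gives the partition functions $Z_{(r,s)}$ of \cite{BBCCN}, whose integrability was recently proved by Chidambaram and Hock \cite{CH}. Finally, for all $s<r$ the generalized topological recursion \cite{ABDKS2} gives the potentials of the classes $\Theta^{r,s}$ \cite{BCGS}, which in general differ from $Z_{(r,s)}$.

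Each of these is an $r$-KdV tau-function that has a topological expansion, is homogeneous, and satisfies the dilaton equation. We call such tau-functions \emph{elementary}. Different constructions attach different elementary tau-functions to the same curve, so it is natural to ask for the complete list.

In this paper we find this list (Theorem \ref{T1}). An elementary tau-function is labelled by a decomposition
\begin{equation}
r=ks+n,\qquad k\ge0,\quad n\ne0,\quad n\ge-k,
\end{equation}
and by complex numbers $\mu_1,\dots,\mu_k$, of which $|n|$ are fixed when $n<0$. For $s\ge3$ it is the solution of the $r$-KdV hierarchy with the initial condition
\begin{equation}
L^r=\p^{\,n}\prod_{i=1}^k\Big(\p^s+\frac{r\hbar}{n}\,u\p-r\hbar\mu_i\Big),\qquad u=-t_1,\quad \p=\frac{\p}{\p u}.
\end{equation}
We do not assume that $r$ and $s$ are coprime, or that any recursion holds. For $r=2$ the theorem says that the KW and the generalized BGW tau-functions are the only non-trivial possibilities. For larger $r$ it also gives families, with $k\ge2$ and $|n|\ge2$, that we have not seen in the literature. Theorem \ref{T2} shows that a general dilaton shift leads only to translations of the same functions.

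Every non-trivial elementary tau-function is the expansion of an integral over a chain of $k$ matrices (Theorem \ref{T3}). For $n=\pm1$ the action is a single trace, and these families contain all $Z_{(r,s)}$ (Theorem \ref{T4}). For instance, if $r=ks+1$, then $Z_{(r,s)}$ is the weak coupling expansion of the Haar integral
\begin{equation}\label{haar0}
\int_{U(M)^k}[dU_1]\cdots[dU_k]\,\exp\frac1{r\hbar}\Tr\Big(U_1+\dots+U_k+\frac1s\big(U_k^{-1}\cdots U_1^{-1}\Lambda^r\big)^s\Big).
\end{equation}
The original BGW model is the case $k=s=1$.

The main step is the observation that a topological expansion places both operators of Douglas's equation $[P,Q]=rP$ in the Weyl algebra and makes $Q$ a semisimple element. The eigenvectors of such elements are known from Dixmier's work \cite{Dix}.

The closest earlier results concern particular members of the list. The Grassmannian points of $Z_{(r,s)}$ are obtained in \cite{CH} by iterated Laplace transforms, using the $x$--$y$ swap \cite{ABDKS1}. Our basis vectors are integrals of the same kind, and the integrability contained in Theorem \ref{T4} is due to \cite{CH}. Some deformations of $Z_{(r,s)}$ are studied in \cite{BBKN}. Chains of matrices are familiar from hypergeometric tau-functions, see \cite{A}. The new results are the classification and the matrix models for the whole list. They are statements about tau-functions: we do not construct or classify cohomological field theories.

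\subsection{Organization of the paper}
Section \ref{S2} collects facts about the KP hierarchy and defines elementary tau-functions. We construct them in Section \ref{S3} and prove that the list is complete in Section \ref{S4}. Section \ref{S5} treats the matrix models, and Section \ref{S6} the $W$-constraints and topological recursion.

\section{KP hierarchy and the dilaton equation}\label{S2}

\subsection{Sato Grassmannian and Lax operator}
The facts in this subsection are standard \cite{SW,Dic,HB}. They hold with coefficients in any commutative $\C$-algebra. We normalize the Miwa variables as in \cite{AD}.

KP tau-functions $\tau\in\C[\![\bt]\!]$ with $\tau({\bf 0})=1$ correspond to subspaces $\W\subset\C(\!(z^{-1})\!)$ that have a basis $\Phi_j=z^j(1+O(z^{-1}))$, $j\ge0$. For $\Lambda=\diag(\lambda_1,\dots,\lambda_M)$ the value of $\tau$ at $t_l=\frac1l\Tr\Lambda^{-l}$ is
\begin{equation}\label{miwa}
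\tau([\Lambda^{-1}])=\frac{\det_{j,a=1}^M\Phi_{j-1}(\lambda_a)}{\Delta(\lambda)},
\end{equation}
where $\Delta$ is the Vandermonde determinant. An operator in $z$ that preserves $\W$ is a \emph{Kac--Schwarz} (KS) operator.

Put $\xi(\bt,z)=\sum t_lz^l$, $[z^{-1}]=(z^{-1},z^{-2}/2,\dots)$, and
\begin{equation}
\psi(\bt,z)=e^{-\xi(\bt,z)}\,\frac{\tau(\bt+[z^{-1}])}{\tau(\bt)},\qquad u=-t_1,\qquad \p=\frac{\p}{\p u}.
\end{equation}
The locus $t_2=t_3=\dots=0$ is called the \emph{axis}. We use three facts.

\smallskip
(A) The Taylor coefficients of $\psi$ in $\bt$ span $\W$. An element of $\W[\![\bt]\!]$ of the form $e^{-\xi}O(z^p)$ is a unique $\C[\![\bt]\!]$-linear combination of $\psi,\p\psi,\dots,\p^p\psi$. In particular it vanishes if $p<0$. The same holds on the axis.

\smallskip
(B) The Lax operator $L=\p+\sum_{j\ge1}w_j\p^{-j}$ satisfies
\begin{equation}\label{lax}
L\psi=z\psi,\qquad -\frac{\p\psi}{\p t_l}=(L^l)_+\psi,\qquad -\frac{\p L}{\p t_l}=[(L^l)_+,L].
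\end{equation}
The second derivatives of $\log\tau$ are universal differential polynomials in the $w_j$. Conversely, the $w_j$ are universal differential polynomials in the functions $\p_{t_1}\p_{t_i}\log\tau$. These relations are homogeneous if $\p_{t_l}$ has weight $l$ and $w_j$ has weight $j+1$. By \eqref{lax}, the restriction of $L$ to the axis determines $\log\tau$ up to an affine function of $\bt$.

\smallskip
(C) The kernel
\begin{equation}
K(z',z)=\frac{e^{\xi(\bt,z)-\xi(\bt,z')}}{z'-z}\,\frac{\tau(\bt+[z'^{-1}]-[z^{-1}])}{\tau(\bt)}
\end{equation}
satisfies Fay's identity
\begin{equation}\label{fay}
\det_{a,b}K(z'_a,z_b)=\prod_{a<b}\frac{(z'_a-z'_b)(z_a-z_b)}{(z'_a-z_b)(z_a-z'_b)}
\prod_a\frac{e^{\xi(\bt,z_a)-\xi(\bt,z'_a)}}{z'_a-z_a}\,
\frac{\tau\big(\bt+\sum_a([z_a'^{-1}]-[z_a^{-1}])\big)}{\tau(\bt)}.
\end{equation}

An \emph{$r$-KdV tau-function} is a KP tau-function independent of $t_r,t_{2r},\dots$. For such a function $z^r$ is a KS operator and $L^r$ is a differential operator. Conversely, if $z^r$ is a KS operator, then the derivatives $\p_{t_{rl}}\log\tau$ are constants.

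\subsection{Elementary tau-functions}
Fix $r\ge2$ and $s\ge1$. We give the variable $t_l$ degree $1$ and weight $l$.

\begin{definition}\label{D1}
An $r$-KdV tau-function $\tau=\exp\sum_{d\ge1}\hbar^dF_d(\bt)$ is \emph{elementary of type $(r,s)$} if for all $d\ge1$
\begin{enumerate}
\item[(T)] $F_d$ is a polynomial of degree at most $d+2$,
\item[(H)] $F_d$ is homogeneous of weight $sd$,
\item[(D)] $\p F_{d+1}/\p t_s=sd\,F_d$.
\end{enumerate}
\end{definition}

A monomial of degree $p$ in $F_d$ has the genus $g$ defined by $d=2g-2+p$, and (T) says that $g\ge0$. We allow half-integer genus, since it occurs in the deformed models of \cite{AD}. Condition (H) is the dimension constraint. It implies that $\hbar$ can be absorbed into $\bt$, so we may put $\hbar=1$ when convenient. Condition (D) is the dilaton equation. Given (H), it says that $\tau$ is an eigenfunction of
\begin{equation}
\widehat D=\sum_{l\ge1}lt_l\frac{\p}{\p t_l}-\frac1\hbar\frac{\p}{\p t_s}.
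\end{equation}
The corresponding operator on the Grassmannian is
\begin{equation}
\ka=z\frac{\p}{\p z}+\frac{z^s}{\hbar}.
\end{equation}

\begin{lemma}\label{L1}
A KP tau-function is an eigenfunction of $\widehat D$ if and only if $\ka$ is a KS operator. If such a function is also an $r$-KdV tau-function, then on the axis the operators
\begin{equation}
P=L^r,\qquad Q=\hbar^{-1}(L^s)_++u\p
\end{equation}
satisfy $z^r\psi=P\psi$, $\ka\psi=Q\psi$, and
\begin{equation}\label{douglas}
[P,Q]=rP.
\end{equation}
Two such tau-functions with the same $P$ coincide.
\end{lemma}

\begin{proof}
Put $g=\widehat D\log\tau$. Differentiating $\log\psi$ gives
\[
(\widehat D-\ka)\psi=\big(g(\bt+[z^{-1}])-g(\bt)\big)\psi .
\]
If $g$ is constant, then $\ka\psi=\widehat D\psi$, so $\ka$ preserves $\W$. If $\ka$ preserves $\W$, both sides vanish by (A), and so $g$ is constant.

By \eqref{lax}, the equation $\ka\psi=\widehat D\psi$ restricts to $\ka\psi=Q\psi$ on the axis. Hence $[\ka,z^r]\psi=[P,Q]\psi$, and \eqref{douglas} follows from $[\ka,z^r]=rz^r$. Finally, by (B) two functions with the same $P$ differ by a factor $\exp\sum c_lt_l$, and $\widehat D\sum c_lt_l$ is constant only if all $c_l$ vanish.
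\end{proof}

\section{Construction of elementary tau-functions}\label{S3}

In this section we attach a point of the Sato Grassmannian to each label and compute its Lax operator.

\subsection{Basis vectors}
\begin{definition}
A \emph{label} of type $(r,s)$ is a pair $(k,\mu)$, where $k\ge0$ is an integer and $\mu\in\C^k$, such that $n=r-ks$ satisfies $n\ne0$ and $n\ge-k$. If $n<0$, we also require
\begin{equation}\label{frozen}
\mu_i=i/|n|\qquad\text{for }1\le i\le|n|.
\end{equation}
The remaining $\mu_i$ are called \emph{free}. We put
\[
\rho=\frac rn,\qquad \nu=s\sum_i\mu_i-\frac{ks}2,\qquad \ka_\nu=\ka+\nu.
\]
\end{definition}

For $s\ge2$ the conditions on $k$ are $0\le k\le r/(s-1)$ and $k\ne r/s$.

Unless stated otherwise, an integral means its formal Gaussian expansion at a specified non-degenerate critical point. Such expansions obey the usual rules for change of variables, integration by parts, differentiation in parameters, and iterated integration. For $j\in\mathbb Z$ consider
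\begin{equation}\label{Ij}
I_j(z)=\int y^j\,\exp\frac1{r\hbar}\Big(v_1+\dots+v_k+\frac ns\,y^s\Big)\prod_{i=1}^kv_i^{\mu_i}\frac{dv_i}{v_i},
\qquad y^nv_1\cdots v_k=z^r,
\end{equation}
expanded at $v_i=z^s$, $y=z$.

Substitute $v_i=z^se^{\eta_i}$ and $y=ze^{-\bar\eta}$ with $\bar\eta=\frac1n\sum\eta_i$. The exponent becomes $z^s/(s\hbar)+S(\eta)/\epsilon$, where
\[
\epsilon=\hbar z^{-s},\qquad S(\eta)=\frac1r\Big(\sum_i(e^{\eta_i}-1)+\frac ns(e^{-s\bar\eta}-1)\Big).
\]
The origin is a critical point of $S$. It is non-degenerate, since the Hessian $\frac1r(\delta_{ij}+s/n)$ has determinant $r^{1-k}/n$. Let $\langle f\rangle=f(0)+O(\epsilon)$ be the expansion of $\int fe^{S/\epsilon}d\eta$ with its Gaussian prefactor removed. Up to a factor independent of $j$ and $z$,
\begin{equation}\label{Phi}
I_j=e^{z^s/s\hbar}z^\nu\,\Phi_j,\qquad
\Phi_j=z^j\big\langle e^{\sum\mu_i\eta_i-j\bar\eta}\big\rangle\in z^j\big(1+\epsilon\,\C[\![\epsilon]\!]\big).
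\end{equation}

\begin{definition}
We denote by $\tau^{(k,\mu)}$ the tau-function of the point $\W$ spanned by $\Phi_0,\Phi_1,\dots$.
\end{definition}

The Taylor coefficients of $\tau^{(k,\mu)}$ are symmetric polynomials in the $\mu_i$. For $k=0$ it equals $1$.

\begin{lemma}\label{L2}
For all $j\in\mathbb Z$,
\begin{align}
\ka_\nu\Phi_j&=\hbar^{-1}\Phi_{j+s}+\rho j\,\Phi_j,\label{R1}\\
z^r\Phi_j&=\hbar^k\prod_{i=1}^k(\ka_\nu-r\mu_i)\,\Phi_{j+n}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Phi}, the action of $\ka_\nu$ on $\Phi_j$ corresponds to the action of $z\p_z$ on $I_j$. At fixed $v$ we have $z\p_zy=\rho y$, which gives \eqref{R1}.

Integration by parts in $\log v_i$ shows that inserting $\mu_i-j/n+(v_i-y^s)/(r\hbar)$ into \eqref{Ij} gives zero. Together with \eqref{R1}, this says that inserting $v_i$ is the same as applying $\hbar(z\p_z-r\mu_i)$. This holds for every $\mu\in\C^k$, so we may use it for $i=1,\dots,k$ in turn. Since $z^ry^j=v_1\cdots v_k\,y^{j+n}$, we obtain \eqref{R2}.
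\end{proof}

\subsection{Lax operators}
Put $V=\p^{s-1}+\hbar\rho u$, so that $[\p,V]=\hbar\rho$. Define
\begin{equation}\label{Pk}
P_{k,\mu}=\begin{cases}\p^{\,n}f(V\p),&n>0,\\ V^{|n|}f(V\p),&n<0,\end{cases}
\qquad f(X)=\prod_{\mu_i\ \rm free}(X-r\hbar\mu_i).
\end{equation}
We have $\p^{\,l}V^l=\prod_{i=1}^l(V\p+i\hbar\rho)$. By \eqref{frozen}, both cases can therefore be written as the pseudo-differential operator
\begin{equation}\label{Pk2}
P_{k,\mu}=\p^{\,n}\prod_{i=1}^k(V\p-r\hbar\mu_i).
\end{equation}

\begin{proposition}\label{P1}
The tau-function $\tau^{(k,\mu)}$ is elementary of type $(r,s)$. For $s\ge2$ we have on the axis
\begin{equation}\label{init}
L^r=e^{\kappa\hbar u^2}P_{k,\mu}\,e^{-\kappa\hbar u^2}
\end{equation}
with a constant $\kappa$. For $s\ge3$ we have $\kappa=0$ and $Q=\hbar^{-1}V\p-\nu$.
\end{proposition}

\begin{proof}
For $l\in\mathbb Z$ put $\phi_l=\sum_{j\ge0}\Phi_{j+l}\,u^j/j!$. Comparing coefficients and using \eqref{R1}, we get
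\[
\p\phi_l=\phi_{l+1},\qquad V\phi_l=\hbar\big(\ka_\nu-\rho(l-1)\big)\phi_{l-1},\qquad V\p\,\phi_0=\hbar\,\ka_\nu\phi_0 .
\]
For $n>0$ we have $\phi_n=\p^{\,n}\phi_0$. For $n<0$ the second relation and \eqref{frozen} give $V^{|n|}\phi_0=\prod_{i\le|n|}\hbar(\ka_\nu-r\mu_i)\,\phi_n$. In both cases \eqref{R2} becomes
\begin{equation}\label{Pphi}
z^r\phi_0=P_{k,\mu}\phi_0 .
\end{equation}

Thus $z^r$ and $\ka$ are KS operators. Property (H) follows from \eqref{miwa} and \eqref{Phi}, and (D) follows from Lemma \ref{L1}. Differentiating $\widehat D\log\tau={\rm const}$ in $t_{rl}$ shows that the constants $\p_{t_{rl}}\log\tau$ vanish, so $\tau$ is an $r$-KdV tau-function. For $s=1$ property (T) follows from (H). From now on let $s\ge2$.

We next compare $\phi_0$ with $\psi$. With $J=\epsilon uz$ we have
\[
e^{-uz}\phi_0=\Big\langle e^{\sum\mu_i\eta_i}\exp\frac{J(e^{-\bar\eta}-1)}{\epsilon}\Big\rangle .
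\]
This is a Gaussian expansion for the action $S+J(e^{-\bar\eta}-1)$, so its logarithm has the form $\sum_{g\ge0}\epsilon^{g-1}f_g(J)$. Here $f_0=O(J^2)$ is the critical value, and $f_1(0)=0$. The logarithm therefore consists of the monomials
\[
\epsilon^{g-1}J^p=\hbar^du^pz^{p-sd},\qquad d=g-1+p\ge1,\quad p\le d+1 .
\]
The power of $z$ is negative unless $s=2$, $d=1$, $p=2$. By (A), on the axis $\psi=e^{\kappa\hbar u^2}\phi_0$, with $\kappa=0$ for $s\ge3$. This gives \eqref{init} and the formula for $Q$.

It remains to prove (T). By \eqref{init}, on the axis every $w_j$ is a polynomial in $\hbar$ and $\hbar u$. Each derivative in $u$ thus produces a factor $\hbar$. Every term of the commutator in \eqref{lax} contains at least one such derivative. Hence a $p$-fold $\bt$-derivative of a differential polynomial in the $w_j$ is $O(\hbar^p)$ at $\bt={\bf 0}$. By (B), the derivatives of $\log\tau$ of order $p+2$ are $O(\hbar^p)$ at $\bt={\bf 0}$, which is (T).
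\end{proof}

\begin{remark}\label{Rex}
For $k=1$ and $n=-1$ we get $P_{k,\mu}=\p^r+r\hbar t_1$, the operator of the generalized Kontsevich model. For $k=n=1$, $s=m$ and $\mu_1=N$, the substitution $y=1/\varphi$ turns \eqref{Ij} into the basis integrals of the generalized higher BGW tau-function $\tau^{(m,N)}$ of \cite{AD}.
\end{remark}

\section{Classification}\label{S4}

In this section we show that the construction above is exhaustive. We then allow a general dilaton shift.

\subsection{Homogeneous tau-functions}
\begin{theorem}\label{T1}
The elementary tau-functions of type $(r,s)$ are exactly the functions $\tau^{(k,\mu)}$, where $(k,\mu)$ is a label of type $(r,s)$. For $s=1$ one can always take $k=r-1$. For $s\ge3$ the tau-function determines $k$ and the multiset $\{\mu_1,\dots,\mu_k\}$.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{P1}. For the other, let $\tau$ be elementary. In Steps 1--3 we assume $s\ge2$.

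\emph{Step 1: the form of $P$ and $Q$.} By (T) and (H), the restriction of $\p_{t_1}\p_{t_i}\log\tau$ to the axis consists of monomials $\hbar^du^e$ with $d\ge1$, $e\le d$ and $sd-e=i+1$. By (B), the operator $(L^l)_+-\p^l$ then consists of monomials
\begin{equation}\label{mono}
\hbar^du^e\p^j,\qquad d\ge1,\quad e\le d,\quad 0\le j\le l-2,\quad sd-e+j=l .
\end{equation}
For $l=r$ this gives $(s-1)d\le r$, so $P$ has polynomial coefficients.

For $l=s$ it gives $j+s(d-1)=e\le d$. Either $d=1$ and $j=e\le1$, or $s=d=e=2$ and $j=0$. Hence there are constants $\rho,\beta,\gamma$ such that
\[
Q=\begin{cases}\hbar^{-1}\p^s+\rho\,u\p+\beta,&s\ge3,\\
\hbar^{-1}\p^2+u\p+\gamma\hbar u^2+\beta,&s=2.\end{cases}
\]
Put $\kappa=0$ for $s\ge3$, and for $s=2$ let $\kappa$ solve $4\kappa^2+2\kappa+\gamma=0$. Let $\widetilde P$ and $\widetilde Q$ be the images of $P$ and $Q$ under $X\mapsto e^{-\kappa\hbar u^2}Xe^{\kappa\hbar u^2}$. In both cases
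\[
\widetilde Q=\hbar^{-1}\p^s+\rho\,u\p+{\rm const},
\]
where $\rho=1+4\kappa$ if $s=2$. The operator $\widetilde P$ is monic of order $r$ with polynomial coefficients, and $[\widetilde P,\widetilde Q]=r\widetilde P$ by Lemma \ref{L1}.

\emph{Step 2: eigenvectors in the Weyl algebra.} Put $\hbar=1$. If $\rho=0$, the map $X\mapsto[X,\widetilde Q]$ is locally nilpotent on the Weyl algebra $\C[u,\p]$ and cannot have the eigenvalue $r$. So $\rho\ne0$.

Then $V=\p^{s-1}+\rho u$ and $\p$ generate the Weyl algebra, and the monomials $V^p\p^q$ form a basis. Since $\widetilde Q=V\p+{\rm const}$,
\begin{equation}\label{eig}
[V^p\p^q,\widetilde Q]=\rho(q-p)\,V^p\p^q .
\end{equation}
It follows that $n=r/\rho$ is a non-zero integer and that $\widetilde P$ is a combination of the monomials with $q-p=n$. In other words, $\widetilde P=\p^{\,n}f(V\p)$ if $n>0$ and $\widetilde P=V^{|n|}f(V\p)$ if $n<0$, for some polynomial $f$.

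Comparing leading terms, we see that $f$ is monic and $r=ks+n$. Here $k=\deg f$ for $n>0$, and $k=\deg f+|n|$ for $n<0$. Write the roots of $f$ as $r\mu_i$, and for $n<0$ add the values \eqref{frozen}. This gives a label with $\widetilde P=P_{k,\mu}$.

\emph{Step 3: comparison.} The operator $P$ has no term $\p^{r-1}$, and this condition determines $\kappa$ from $\widetilde P$. So $P$ is the operator \eqref{init}, and $\tau=\tau^{(k,\mu)}$ by Lemma \ref{L1}.

For $s\ge3$, Proposition \ref{P1} shows that $Q$ determines $\rho$, and hence $n$ and $k$. Then $P$ determines $f$. This proves the last claim of the theorem.

\emph{Step 4: the case $s=1$.} Now $\ka$ raises the degree in $z$ by one, so $\W=\C[\ka]\Phi$ with $\Phi=\psi({\bf 0},z)$. Put $\hbar=1$. Since $z^r\Phi\in\W$,
\begin{equation}\label{ode}
\Big(\prod_{i=1}^r(\ka-m_i)-z^r\Big)\Phi=0
\end{equation}
for some $m_i\in\C$. This operator sends $z^l$ to $\big(rl+\binom r2-\sum m_i\big)z^{l+r-1}$ plus lower terms. Therefore $\sum m_i=\binom r2$, and the solution $\Phi=1+O(z^{-1})$ is unique. So $\W$ is determined by the differences $m_i-m_r$.

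For $k=r-1$ and $n=1$, Lemma \ref{L2} shows that $\Phi_0$ solves \eqref{ode} with the roots $r\mu_1-\nu,\dots,r\mu_{r-1}-\nu,-\nu$. It remains to take $r\mu_i=m_i-m_r$.
\end{proof}

\begin{corollary}
There are no non-trivial elementary tau-functions with $s>r+1$. The non-trivial elementary KdV tau-functions are the KW tau-function and the non-trivial generalized BGW tau-functions.
\end{corollary}

\begin{proof}
A label with $k\ge1$ has $s-1\le k(s-1)\le r$. Let $r=2$. For $s=2$ condition (D) gives $\tau=1$. The cases $s=3$ and $s=1$ are described in Remark \ref{Rex}.
\end{proof}

\begin{corollary}
For $s\ge3$, the function $\log\tau^{(k,\mu)}$ contains only integer genera if and only if the multiset $\{\mu_i\}$ is invariant under $\mu\mapsto1-\frac1n-\mu$.
\end{corollary}

\begin{proof}
The condition means that $\tau$ is invariant under $(\bt,\hbar)\mapsto(-\bt,-\hbar)$. This substitution preserves Definition \ref{D1} and exchanges $\psi$ with the adjoint wave function. On the axis it therefore acts on $L$ by the anti-automorphism $\p\mapsto\p$, $u\mapsto-u$, $\hbar\mapsto-\hbar$, which fixes $V$. The image of \eqref{Pk2} is
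\[
\prod_i(\p V+r\hbar\mu_i)\,\p^{\,n}=\p^{\,n}\prod_i\Big(V\p-r\hbar\big(1-\tfrac1n-\mu_i\big)\Big).
\]
Now apply the last claim of Theorem \ref{T1}.
\end{proof}

\begin{remark}
For $(r,s)=(7,3)$ there are three non-trivial families, with $(k,n)=(1,4)$, $(2,1)$ and $(3,-2)$. They have one, two and one free parameters respectively. The third has $L^7=V^2(V\p-7\hbar\mu)$ with $V=\p^2-\frac72\hbar u$, and its genera are integers exactly for $\mu=3/4$.
\end{remark}

\subsection{General dilaton shift}
On a general spectral curve, \eqref{curve} gives only the leading term of $y$. Homogeneity then becomes an inequality, and the dilaton shift involves higher times.

\begin{theorem}\label{T2}
Let $\tau=\exp\sum_{d\ge1}\hbar^dF_d$ be an $r$-KdV tau-function such that every monomial of $F_d$ has degree at most $d+2$ and weight at most $sd$. Suppose that $\tau$ is an eigenfunction of
\[
\widehat D-\frac1\hbar\sum_{l>s}c_l\frac{\p}{\p t_l},\qquad c_l\in\C .
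\]
Then, up to a factor independent of $\bt$,
\[
\tau=\exp\Big(-\frac1\hbar\sum_{l>s}\frac{c_l}{l}\frac{\p}{\p t_l}\Big)\cdot\tau^{(k,\mu)}
\]
for a label whose free parameters lie in $\C[\![\hbar^{1/N}]\!]$ for some $N\ge1$.
\end{theorem}

\begin{proof}
\emph{Step 1: removing the shift.} Define the \emph{defect} of a monomial $\hbar^dt_{l_1}\cdots t_{l_p}$ to be $sd-\sum l_i$. For $l>s$ the operator $\hbar^{-1}\p_{t_l}$ raises the defect by $l-s$ and preserves $p-d$. So the translation $t_l\mapsto t_l+c_l/(l\hbar)$, $l>s$, is well defined and preserves both bounds. After translating and normalizing we may assume that all $c_l$ vanish.

Put $\hbar=\theta^s$ and replace $t_l$ by $\theta^{-l}t_l$. Each monomial is then multiplied by $\theta$ to the power of its defect. We obtain an $r$-KdV tau-function $e^G$ over $\C[\![\theta]\!]$ that is an eigenfunction of $\widehat D$ with $\hbar=1$. For $s=1$, Step 4 of the previous proof applies over the Puiseux series in $\theta$ and proves the claim. So let $s\ge2$.

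The function $F=G|_{\theta=0}$ is the logarithm of an elementary tau-function at $\hbar=1$. Fix a label for it by Theorem \ref{T1}, and let $P$, $Q$, $L$ be its operators. The coefficient of $\theta^\delta$ in $\p_{t_1}\p_{t_i}G$ can contain $u^e$ only if $(s-1)e\le i+1+\delta$. Hence the operators attached to $e^G$ by Lemma \ref{L1} lie in $\C[u,\p][\![\theta]\!]$.

\emph{Step 2: the linearized equation.} Write $F^f$ for $\log\tau^{(k,\mu)}$ at $\hbar=1$, where $f$ is the polynomial in \eqref{Pk}. Its Taylor coefficients are polynomials in the coefficients of $f$. Suppose that
\[
G=F^f+\theta^\delta G'+O(\theta^{\delta+1}),\qquad\delta\ge1,
\]
for a monic $f$ with coefficients in $\C[\theta]$. It suffices to remove $G'$ by changing $f$ at order $\theta^\delta$.

Let $P',Q'\in\C[u,\p]$ be the corresponding variations of the two operators. By \eqref{douglas},
\[
[P',Q]+[P,Q']=rP'.
\]
By \eqref{eig}, the map $X\mapsto[X,Q]$ is diagonalizable on $\C[u,\p]$ with kernel $\C[Q]$. So $Q'=[h,Q]+g(Q)$ for some $h\in\C[u,\p]$ and some polynomial $g$. Then $P''=P'-[h,P]$ satisfies
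\[
[P'',Q]-rP''=-[P,g(Q)].
\]
The right-hand side lies in the eigenspace with eigenvalue $r$, and the left-hand side lies in the sum of the other eigenspaces. So both vanish. Therefore $P''$ has the form \eqref{init}, with some polynomial $f_1$ in place of $f$ in \eqref{Pk}.

We may add any polynomial $g_1(Q)$ to $h$. Since $[g_1(Q),P]=P\big(g_1(Q-r)-g_1(Q)\big)$, this changes $f_1$ by an arbitrary multiple of $f|_{\theta=0}$. So we may assume $\deg f_1<\deg f$. After replacing $f$ by $f+\theta^\delta f_1$, we have $P'=[h,P]$.

\emph{Step 3: the remaining variation vanishes.} The order of $P'$ is at most $r-2$. A differential operator $h$ for which $[h,P]$ has order at most $r-2$ has a constant leading coefficient. By induction on its order, it is a finite combination of the $(L^l)_+$, $l\ge0$. By \eqref{lax} and (B), the function $G'$ is therefore a finite sum $\sum_{l\ge1} b_l\,\p_{t_l}F$ plus an affine function of $\bt$.

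The operator $\widehat D$ preserves affine functions, $\widehat DG'$ is constant, and $\widehat D\,\p_{t_l}F=-l\,\p_{t_l}F$. Hence $\sum l^pb_l\,\p_{t_l}F$ is affine for every $p\ge1$. By the Vandermonde argument each term $b_l\,\p_{t_l}F$ is affine, and so $G'$ is affine. Since $\widehat DG'$ is constant and $G'({\bf 0})=0$, we get $G'=0$.

By induction, $G=F^f$ for a monic $f$ over $\C[\![\theta]\!]$. The roots of $f$ are Puiseux series without negative powers, as claimed.
\end{proof}

\section{Matrix models}\label{S5}

In this section we turn the determinant \eqref{miwa} into a matrix integral. As for the generalized Kontsevich model \cite{KMMMZ}, the tool is the Harish-Chandra--Itzykson--Zuber (HCIZ) formula.

\subsection{Chains of matrices}
Let $k\ge1$, let $\lambda_1,\dots,\lambda_M$ be positive and distinct, and put $X_0=\Lambda^r$. For a positive matrix $X$ with eigenvalues $x_a$ put
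\[
R(X)=\prod_{a<b}\frac{x_a^{1/n}-x_b^{1/n}}{x_a-x_b}.
\]
With $[dX]$ the flat measure on Hermitian $M\times M$ matrices, consider
\begin{equation}\label{chain}
Z^{(k,\mu)}=\int R(X_k)\,\exp\frac1{r\hbar}\Tr\Big(\sum_{i=1}^kX_{i-1}X_i^{-1}+\frac ns\,X_k^{s/n}\Big)
\prod_{i=1}^k\det(X_{i-1}X_i^{-1})^{\mu_i}\frac{[dX_i]}{\det X_i^M}.
\end{equation}

\begin{theorem}\label{T3}
The point $X_i=\Lambda^{r-is}$ is a non-degenerate critical point of the exponent in \eqref{chain}. The expansion at this point is
\begin{equation}\label{ZT}
Z^{(k,\mu)}=\mathcal C\,\tau^{(k,\mu)}([\Lambda^{-1}]),\qquad
\mathcal C=c\,e^{\Tr\Lambda^s/s\hbar}\det\Lambda^\nu\,\frac{\Delta(\lambda)}{\Delta(\lambda^r)},
\end{equation}
where $c$ is a non-zero constant times a power of $\hbar$.
\end{theorem}

\begin{proof}
Assume first that $r-is\ne0$ for $0\le i\le k$, so that all $X_i$ have simple spectrum near the given point. Write $X_i=G_iD_iG_i^{-1}$ with $D_i=\diag(x_{i,a})$, $G_0=1$ and $G_i=G_{i-1}H_i$. Here $H_i$ runs over a local slice for $U(M)/U(1)^M$ at the identity. The measure $\prod[dX_i]$ is proportional to $\prod_i\Delta(x_i)^2\,dH_i\prod_adx_{i,a}$.

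The variable $H_i$ enters only through $\Tr D_{i-1}H_iD_i^{-1}H_i^{-1}$. For all nearby values of the eigenvalues this function has a non-degenerate critical point at $H_i=1$. The expansion there is the term of the HCIZ formula that belongs to the identity permutation. Up to a constant it equals
\[
\frac{1}{\Delta(x_{i-1})\Delta(x_i^{-1})}\exp\frac1{r\hbar}\sum_a\frac{x_{i-1,a}}{x_{i,a}}.
\]
Since $\Delta(x^{-1})=\pm\Delta(x)\prod x_a^{1-M}$, the $i$-th matrix contributes the measure
\[
\frac{\Delta(x_i)}{\Delta(x_{i-1})}\prod_a\frac{dx_{i,a}}{x_{i,a}}.
\]
These ratios telescope. Together with $R(X_k)$ they give $\Delta(y)/\Delta(\lambda^r)$, where $y_a=x_{k,a}^{1/n}$.

Put $v_{i,a}=x_{i-1,a}/x_{i,a}$. The exponent becomes a sum of $M$ copies of the exponent in \eqref{Ij}, each at its non-degenerate critical point. Expanding $\Delta(y)=\det y_a^{j-1}$, we obtain
\begin{equation}\label{Zdet}
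Z^{(k,\mu)}={\rm const}\cdot\frac{\det_{j,a=1}^MI_{j-1}(\lambda_a)}{\Delta(\lambda^r)}.
\end{equation}
Now \eqref{ZT} follows from \eqref{Phi} and \eqref{miwa}.

If $r-is=0$ for some $i$, move $n$ to a nearby real value, keeping $r=ks+n$. Formulas \eqref{Ij}, \eqref{chain} and \eqref{Zdet} still make sense, and the argument applies. The leading coefficient of \eqref{Zdet} has a finite limit at the original $n$, so the Hessian stays non-degenerate there. All coefficients are then continuous in $n$, and \eqref{Zdet} persists.
\end{proof}

For $n=1$ we have $R=1$, and for $n=-1$ we have $R=\pm\det X^{1-M}$. In these cases the action in \eqref{chain} is a single trace. For $k=1$ we recover the higher BGW model and the generalized Kontsevich model respectively.

\subsection{Unitary integrals}
For $n=1$ the chain has a convergent form that generalizes the original BGW integral.

\begin{proposition}\label{P2}
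Let $r=ks+1$ and $\mu\in\mathbb Z^k$. As $\hbar\to0^+$, the integral \eqref{haar0} with the additional factor $\prod_i\det U_i^{\mu_i}$ has an asymptotic expansion of the form \eqref{ZT}.
\end{proposition}

\begin{proof}
The integral is an entire function of $X_0=\Lambda^r$. For unitary $X_0$ the substitution $X_i=U_i^{-1}X_{i-1}$ preserves the Haar measure and gives the integrand of \eqref{chain}. Repeat the previous computation with Weyl's integration formula and the exact HCIZ formula. By antisymmetry, all permutations contribute equally. We obtain \eqref{Zdet} as an exact identity, with $I_j$ integrated over the torus $|v_i|=1$. By analyticity it also holds for positive $\Lambda$.

For $z>0$ move the torus to $|v_i|=z^s$. There the real part of the exponent in \eqref{Ij} has a unique maximum, at $v_i=z^s$, and this maximum is non-degenerate. By Laplace's method, \eqref{Phi} is the asymptotic expansion of the torus integral.
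\end{proof}

\section{W-constraints and topological recursion}\label{S6}

In this section we derive the $W$-constraints and locate the functions $Z_{(r,s)}$ in the list.

\subsection{W-constraints}
Let $z_1,\dots,z_r$ be the solutions of $z^r=x$. Put
\[
\widehat J(z)=\sum_{l\ge1}\Big(lt_lz^l+z^{-l}\frac{\p}{\p t_l}\Big),\qquad
\widehat W^{(i)}(x)=\sum_{|I|=i}\ \prod_{a\in I}\Big(\frac{z_a^s}{\hbar}-\widehat J(z_a)\Big),
\]
where $I$ runs over the subsets of $\{1,\dots,r\}$. Products are defined by Wick's rule with the contraction $z_az_b/(z_a-z_b)^2$. Up to normalization, the coefficients of the $\widehat W^{(i)}(x)$ are the dilaton-shifted modes of $W(\mathfrak{gl}_r)$ used in \cite{BBCCN}.

The next statement is the tau-function form of the loop equations for differential systems \cite{BBE,BEM}, which are also used in \cite{BCGS,CH}. We include a short proof.

\begin{proposition}\label{P3}
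Let $\tau$ be an $r$-KdV tau-function for which $\ka$ is a KS operator. Let $A_0$ be the matrix of $\ka-\frac{r-1}2$ in any basis of the $r$-dimensional space $\W/x\W$. Then
\begin{equation}\label{Wdet}
\sum_{i=0}^rw^{r-i}\,\widehat W^{(i)}(x)\cdot\tau=\det\big(w+A_0+xB(x,\bt)\big)\,\tau
\end{equation}
for a matrix $B$ with entries in $\C[x][\![\bt]\!]$.
\end{proposition}

\begin{proof}
Let $\mathcal K_{ab}$ be the constant term in $\varepsilon$ of $z_bK(z_a(1+\varepsilon),z_b)$. In \eqref{fay} put $z'_a=z_a(1+\varepsilon_a)$ for $a\in I$, multiply by $\prod_{a\in I} z_a$, and take the constant term in all $\varepsilon_a$. This gives
\[
\prod_{a\in I}\big(-\widehat J(z_a)\big)\cdot\tau=\det(\mathcal K_{ab})_{a,b\in I}\,\tau .
\]
So the left-hand side of \eqref{Wdet} equals $\det\big(w+\diag(z_a^s/\hbar)+\mathcal K\big)\tau$.

Expanded for $|z'|<|z|$, the kernel $K(z',z)$ equals $\psi(\bt-[z^{-1}],z')$ times a factor independent of $z'$. Hence $(z'^r-z^r)K(z',z)$, as a function of $z'$, has coefficients in $\W$. It has the form $e^{-\xi(\bt,z')}O(z'^{\,r-1})$. By (A),
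\[
(z'^r-z^r)K(z',z)=\sum_{j=0}^{r-1}\p^j\psi(z')\,\chi_j(z)
\]
for some series $\chi_j$. Put $\Psi_{aj}=\p^j\psi(z_a)$. Setting $z'=z_a$ and $z=z_b$ shows that the matrix $(\chi_j(z_b))$ equals $\Psi^{-1}\diag(rz_b^{r-1})$. Since $r/((1+\varepsilon)^r-1)=\varepsilon^{-1}-\frac{r-1}2+O(\varepsilon)$, it follows that
\[
\mathcal K=(z\p_z\Psi)\Psi^{-1}-\frac{r-1}2 .
\]

Thus $\diag(z_a^s/\hbar)+\mathcal K=\Psi A\Psi^{-1}$, where $A$ is the matrix of $\ka-\frac{r-1}2$ in the basis $\psi,\dots,\p^{r-1}\psi$ of the free $\C[x][\![\bt]\!]$-module $\W[\![\bt]\!]$. The matrix $A|_{x=0}$ represents the same operator on $(\W/x\W)[\![\bt]\!]$. A conjugation independent of $x$ turns it into $A_0$, which proves \eqref{Wdet}.
\end{proof}

For $\tau^{(k,\mu)}$ the matrix $A_0$ is explicit. By \eqref{R1}, the space $\W$ is a free $\C[\ka]$-module with the basis $\Phi_0,\dots,\Phi_{s-1}$, and $\Phi_{j+s}=\hbar(\ka_\nu-\rho j)\Phi_j$. The submodule $x\W$ is generated by $x\Phi_0,\dots,x\Phi_{s-1}$. Therefore \eqref{R2} gives
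\begin{equation}\label{quot}
\W/x\W\cong\bigoplus_{c=0}^{s-1}\C[X]/(p_c),\qquad
p_c=\prod_{i=1}^k(X-r\mu_i)\times
\begin{cases}\prod_{0\le j<n}(X-\rho j),&n>0,\\[2pt] \prod_{n\le j<0}(X-\rho j)^{-1},&n<0.\end{cases}
\end{equation}
Here $X$ acts as $\ka_\nu$, and the products over $j$ are restricted to $j\equiv c\bmod s$.

\subsection{Bouchard--Eynard recursion}
Let $r\equiv\pm1\bmod s$. By \cite{BBCCN}, the partition function $Z_{(r,s)}$ of the Bouchard--Eynard recursion on \eqref{curve}, with a suitable normalization of $\hbar$, satisfies
\begin{equation}\label{airy}
\widehat W^{(i)}(x)\cdot Z_{(r,s)}=O\big(x^{1+\lfloor s(i-1)/r\rfloor}\big),\qquad i=1,\dots,r .
\end{equation}
It is also shown there that the $Z_{(r,s)}$ are the local factors in the Givental decomposition for every admissible spectral curve.

\begin{theorem}\label{T4}
If $r=ks+1$, then $Z_{(r,s)}=\tau^{(k,\mu)}$ with $\mu=(0,\dots,0)$. If $r=ks-1$, then $Z_{(r,s)}=\tau^{(k,\mu)}$ with $\mu=(1,\dots,1)$. In particular, every $Z_{(r,s)}$ is given by the single-trace matrix model \eqref{chain}.
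\end{theorem}

\begin{proof}
The operator $\ka-\frac{r-1}2$ equals $\ka_\nu$ in the first case and $\ka_\nu-r$ in the second. By \eqref{quot}, the matrix $A_0$ is nilpotent, with $s$ Jordan blocks of sizes
\[
(k+1,k,\dots,k)\qquad\text{or}\qquad(k,\dots,k,k-1)
\]
respectively. The last block is empty when $n=-1$ and $k=1$. In both cases any $q<s$ blocks have total size at most $\lceil qr/s\rceil$.

If $q\le s(i-1)/r$, this size is at most $i-1$. Hence a set of $i$ indices meets at least $1+\lfloor s(i-1)/r\rfloor$ blocks. Take $A_0$ in Jordan form. The corank of a principal submatrix of $A_0$ is at least the number of blocks that it meets. So every principal $i\times i$ minor of $A_0+xB$ vanishes to the order required in \eqref{airy}. By Proposition \ref{P3}, $\tau^{(k,\mu)}$ satisfies \eqref{airy}.

For $p\le\lfloor s(i-1)/r\rfloor$, the coefficient of $x^p$ in $\hbar^{i-1}\widehat W^{(i)}(x)$ is $\pm r\,\p/\p t_l+O(\hbar)$ whenever $l=s(i-1)-rp$ is positive. Every $l\ge1$ occurs, because $r$ and $s$ are coprime. So \eqref{airy} has at most one solution in $\C[\bt][\![\hbar]\!]$ that equals $1$ at $\bt={\bf 0}$.
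\end{proof}

The case $k=n=1$ is the statement conjectured in \cite{AD}, which is already known, see \cite{BCGS,CH}.

\begin{remark}
By \cite{BCGS}, the potential of $\Theta^{r,s}$ is a homogeneous $r$-KdV tau-function, and its modified unit axiom gives the dilaton equation. So it is on the list of Theorem \ref{T1}. The zero-mode eigenvalues computed in \cite{BCGS} agree with those that \eqref{quot} gives for $k=1$ and $\mu_1=(n-1)/(2n)$.
\end{remark}

\begin{remark}
Let $r$ and $s$ be coprime and let the free parameters be generic. The operator $\ka_\nu/r$ makes $\W$ a connection on the $x$-line, with a regular singularity at $0$ and slope $s/r$ at infinity. By \eqref{quot}, the centralizer of its monodromy has dimension $\zeta=ks^2+n$ for $n>0$, and $\zeta=ks^2+n(2s-1)$ for $n<0$. Katz's index of rigidity is therefore
\[
\zeta+1-s(r-1)=2-(s-1)(|n|-1).
\]
For $s\ge2$ it equals $2$ exactly when $n=\pm1$. So the families containing the Bouchard--Eynard partition functions are the rigid ones. This matches the appearance of the condition $r\equiv\pm1\bmod s$ in the classification of rigid Coxeter connections \cite{KaS}.
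\end{remark}

\end{document}
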